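# A short proof of Nakashima's polyhedral realization of highest weight crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakashima proved that, for an ample pair $(\iota,\lambda)$, the highest weight crystal $B(\lambda)$ of a symmetrizable Kac–Moody algebra embeds in $\mathbb Z^\infty$ as the solution set of an explicit system of linear inequalities. We give a short proof of the full theorem, including the existence of the embedding. The embedding is read off from one explicit highest weight element of a tensor product. The inequalities propagate along the crystal graph by a one-line estimate. We do not use $B(\infty)$, the Kashiwara embedding theorem, the $*$-involution or global bases.

## 1. Previous proofs and what is new

A proof of Nakashima's theorem [N, Theorem 4.1] has two parts: constructing the embedding, and identifying its image.

**The embedding.** Nakashima uses the composite
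$$B(\lambda)\hookrightarrow B(\infty)\otimes R_\lambda\hookrightarrow \mathbb Z^\infty_\iota\otimes R_\lambda ,$$
where $R_\lambda$ is a one-element crystal. He constructs the first arrow with global bases and the $*$-involution [N, §2.5, §3], and notes that this arrow also appears in Joseph's book [J]. The simplest route I know in the literature avoids global bases. It has four steps, all of which can be found in Jeong–Kang–Kashiwara–Shin [JKKS, §§2–4]:

1. Introduce $B(\infty)$ and its comparison maps with the crystals $B(\lambda)$ [K1, Theorems 4 and 5].
2. Deduce the strict embedding $B(\lambda)\hookrightarrow B(\infty)\otimes R_\lambda$.
3. Prove Kashiwara's embedding theorem $B(\infty)\hookrightarrow B(\infty)\otimes B_i$, where $B_i$ is an elementary crystal [K2, Theorem 2.2.1].
4. Iterate this embedding along $\iota$, show that the iteration stabilizes, and compute the limiting crystal structure [NZ, Theorem 2.5].

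**The image.** The known argument is due to Nakashima and Zelevinsky [NZ, Theorem 3.1]. It was adapted to $B(\lambda)$ in [N] and is used again by Kanakubo [Ka, Theorem 2.11]. Two separate estimates show that the solution set is stable under $\tilde f_i$ and under $\tilde e_i$. A descent to the origin then finishes the proof.

**What is new.** The theorem is Nakashima's. The contribution here is a simpler proof of each part.

- *One tensor product replaces steps 1–4* (Section 4). We tensor together the midpoints of suitable root strings. The result is a highest weight element, and near it the tensor product rule gives exactly the linear forms that define the crystal $\mathbb Z^\infty$. Apart from the target, the only crystals used are finite tensor products of highest weight crystals.
- *One inequality replaces the two stability estimates* (Section 3). It does not depend on the direction of the arrow.

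Modelling $B_i$ by a long $i$-string is an idea from the known proofs of step 3; see [JKKS, Theorem 3.1] and [JL, §8.2]. Those proofs start at the top of the string and split off one coordinate at a time. Starting in the middle lets us produce all the coordinates at once. This choice was suggested by Littelmann's picture of a highest weight element as a path in the dominant chamber [L], but no result about paths is used. The descent in Section 3 is that of [NZ, N].

## 2. Setting and statement

### 2.1. The facts we use

Fix a symmetrizable Kac–Moody algebra with finite index set $I$, weight lattice $P$, linearly independent simple roots $\alpha_i$, and linearly independent simple coroots $h_i$. Choose $\rho\in P$ with $\langle h_i,\rho\rangle\ge1$ for all $i$.

Recall that in any crystal $\varphi_i(b)=\varepsilon_i(b)+\langle h_i,\operatorname{wt}b\rangle$, that $\tilde f_i$ lowers weights by $\alpha_i$, and that $\tilde f_ib=b'$ if and only if $\tilde e_ib'=b$. A *strict embedding* is an injection that preserves $\operatorname{wt},\varepsilon_i,\varphi_i$ and commutes with all $\tilde e_i,\tilde f_i$, with the convention $0\mapsto0$.

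We use Kashiwara's convention for tensor products, as in [N]. For $b=b_r\otimes\cdots\otimes b_1$ and a fixed $i\in I$, put
$$s_k=\varepsilon_i(b_k)-\sum_{l>k}\langle h_i,\operatorname{wt}b_l\rangle. \tag{1}$$
The *tensor product rule* says that weights add, that $\varepsilon_i(b)=\max_k s_k$, and that $\tilde f_i$ acts on the factor $b_k$ with the least $k$ attaining this maximum [K2, Lemma 1.3.6].

We need only the following two facts. They come from the existence, uniqueness and tensor product theorems for crystal bases [K1, Theorems 1–3], on which the earlier proofs also rest.

**(K1)** For dominant $\mu\in P$, every element of $B(\mu)$ is obtained by applying operators $\tilde f_i$ to an element $u_\mu$ of weight $\mu$. In $B(\mu)$,
$$\varepsilon_i(b)=\max\{a:\tilde e_i^ab\ne0\},\qquad \varphi_i(b)=\max\{a:\tilde f_i^ab\ne0\}.$$

**(K2)** Let $v$ be an element of a finite tensor product of crystals $B(\mu)$, with $\varepsilon_i(v)=0$ for all $i$. Then the connected component of $v$ is isomorphic to $B(\operatorname{wt}v)$, with $v$ corresponding to $u_{\operatorname{wt}v}$.

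By (K1), the weights of $B(\mu)$ lie in $\mu-\sum_j\mathbb Z_{\ge0}\alpha_j$. Hence
$$\tilde f_j^{\,a}u_\mu\ne0\quad\text{and}\quad\varepsilon_i(\tilde f_j^{\,a}u_\mu)=a\,\delta_{ij}\qquad\text{for }0\le a\le\langle h_j,\mu\rangle. \tag{2}$$

### 2.2. The crystal $\mathbb Z^\infty_\iota[\lambda]$

This subsection and the next restate the definitions of [N, §§4.1–4.2].

Fix a dominant $\lambda\in P$ and a sequence $\iota=(i_k)_{k\ge1}$ in $I$ in which every index occurs infinitely often. (Nakashima also assumes $i_k\ne i_{k+1}$, which we do not need.) Let $\mathbb Z^\infty$ be the set of finitely supported integer sequences $x=(x_k)_{k\ge1}$, with unit vectors $\mathbf e_k$. Its origin $\mathbf 0$ is distinct from the crystal symbol $0$. Put
$$\operatorname{wt}x=\lambda-\sum_kx_k\alpha_{i_k},\qquad
\sigma_0^{(i)}(x)=-\langle h_i,\operatorname{wt}x\rangle,$$
$$\sigma_k(x)=x_k+\sum_{l>k}\langle h_{i_k},\alpha_{i_l}\rangle x_l,\qquad
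\sigma^{(i)}(x)=\max_{k\ge1,\ i_k=i}\sigma_k(x).$$

Let $k_1<k_2<\cdots$ be the positions at which $i$ occurs in $\iota$. The *$i$-list* of $x$ is the eventually zero sequence
$$\sigma_0^{(i)}(x),\ \sigma_{k_1}(x),\ \sigma_{k_2}(x),\ \dots$$
We call $\sigma_0^{(i)}(x)$ its *head*. The crystal $\mathbb Z^\infty_\iota[\lambda]$ is the set $\mathbb Z^\infty$ with the following structure.

- $\varepsilon_i(x)$ is the maximum of the $i$-list, and $\varphi_i(x)=\varepsilon_i(x)+\langle h_i,\operatorname{wt}x\rangle$.
- $\tilde f_ix=x+\mathbf e_k$ if the first maximal term is $\sigma_k(x)$. If it is the head, then $\tilde f_ix=0$.
- $\tilde e_ix=x-\mathbf e_k$ if the last maximal term is $\sigma_k(x)$. If it is the head, or if there is no last maximal term (that is, if $\varepsilon_i(x)=0$), then $\tilde e_ix=0$.

The formulas for $\sigma_k$ and $\sigma_0^{(i)}$ show the following.

> $(\dagger)$ Adding $\mathbf e_k$ to $x$ raises $\sigma_k$ by $1$, raises the earlier terms of the $i_k$-list by $2$, and leaves the later terms unchanged.

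So $\sigma_k$ is the first maximal term at $x$ exactly when it is the last maximal term at $x+\mathbf e_k$. This verifies that $\tilde f_ix=y$ if and only if $\tilde e_iy=x$.

### 2.3. The inequalities and the theorem

Define affine functions of $x$ by
$$\beta_k^+=\sigma_k-(\text{the next term of the $i_k$-list}),\qquad
\beta_k^-=(\text{the previous term of the $i_k$-list})-\sigma_k .$$
For $i\in I$ put $\lambda^{(i)}=\sigma_{k_1}-\sigma_0^{(i)}$, where $k_1$ is the first position of $i$ in $\iota$. For an affine function $\psi=c+\sum_k\psi_kx_k$, put
$$\widehat S_k\psi=\begin{cases}\psi-\psi_k\beta_k^+&\text{if }\psi_k>0,\\ \psi-\psi_k\beta_k^-&\text{if }\psi_k\le0.\end{cases}$$
Let $\Xi$ be the smallest set of affine functions that contains all $x_k$ and all $\lambda^{(i)}$ and is stable under all $\widehat S_k$. Put
$$\Sigma=\Sigma_\iota[\lambda]=\{x\in\mathbb Z^\infty:\psi(x)\ge0\text{ for all }\psi\in\Xi\}.$$
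The pair $(\iota,\lambda)$ is *ample* if $\mathbf 0\in\Sigma$.

**Theorem** (Nakashima [N, Theorems 3.2 and 4.1]).

(a) *There is a unique strict embedding $\Psi:B(\lambda)\to\mathbb Z^\infty_\iota[\lambda]$ with $\Psi(u_\lambda)=\mathbf 0$.*

(b) *If $(\iota,\lambda)$ is ample, then the image of $\Psi$ is $\Sigma$.*

By the uniqueness in (a), the map we construct is Nakashima's $\Psi^{(\lambda)}_\iota$. Below, a *word* means a finite, possibly empty, product of operators $\tilde f_i$.

## 3. The image: (a) implies (b)

**Lemma 1.** *Suppose that $x$ and $y$ are joined by an arrow of $\mathbb Z^\infty_\iota[\lambda]$, in either direction. If $x\in\Sigma$, then $y\in\Sigma$.*

*Proof.* The two points differ in one coordinate $k$, and $\sigma_k$ is a maximal term of the $i_k$-list at both of them. In particular $\beta_k^+(y)\ge0\ge\beta_k^-(y)$. By $(\dagger)$, the $k$-th coordinate has coefficient $1$ in $\beta_k^\pm$, so it does not occur in any function $\widehat S_k\psi$. Hence, for every $\psi\in\Xi$,
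$$\psi(y)\ \ge\ (\widehat S_k\psi)(y)\ =\ (\widehat S_k\psi)(x)\ \ge\ 0.\qquad\square$$

By (a) and (K1), the image of $\Psi$ consists of the points $w\mathbf 0\neq0$, where $w$ is a word. Since $\mathbf 0\in\Sigma$, Lemma 1 shows that the image lies in $\Sigma$.

Conversely, let $x\in\Sigma$ with $x\ne\mathbf 0$. Its coordinates are nonnegative. Let $x_k$ be the last nonzero one, and put $i=i_k$. The $i$-list contains $\sigma_k(x)=x_k>0$, so it has a last maximal term. That term is not the head, because $\lambda^{(i)}(x)\ge0$. Thus $\tilde e_ix\ne0$, and $\tilde e_ix\in\Sigma$ by Lemma 1. By induction on $\sum_lx_l$, the point $\tilde e_ix$ has the form $w\mathbf 0$. So $x=\tilde f_iw\mathbf 0$ lies in the image. $\square$

## 4. The embedding: proof of (a)

By (K1), the only possible definition is $\Psi(wu_\lambda)=w\mathbf 0$. This proves uniqueness. To show that the definition works, we realize both sides in one highest weight crystal.

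Fix $d\ge0$. Let $X$ be the finite set of points $w\mathbf 0\ne0$ with $w$ of length at most $d$. Every $x\in X$ has nonnegative coordinates with sum at most $d$. Choose $n\ge 1$ such that $x_k=0$ for all $x\in X$ and all $k>n$.

Put $\nu_n=\lambda+(2d+1)\rho$, and for $k=n,\dots,1$ define
$$m_k=\langle h_{i_k},\nu_k\rangle,\qquad \nu_{k-1}=\nu_k+(2\nu_k-m_k\alpha_{i_k}).$$
If $\nu_k$ is dominant, so is $2\nu_k-m_k\alpha_{i_k}$: it pairs to zero with $h_{i_k}$, and $\langle h_j,\alpha_{i_k}\rangle\le0$ for $j\ne i_k$. By downward induction, every $\nu_k-\nu_n$ is dominant. Hence $\nu_0-\lambda$ is dominant, and $\langle h_i,\nu_k\rangle>2d$ for all $i$ and $k$.

For $x\in X$ define
$$T(x)=u_{\nu_n}\otimes\tilde f_{i_n}^{\,m_n+x_n}u_{2\nu_n}\otimes\cdots\otimes\tilde f_{i_1}^{\,m_1+x_1}u_{2\nu_1}
\ \in\ B(\nu_n)\otimes B(2\nu_n)\otimes\cdots\otimes B(2\nu_1).$$
Number the factors $n+1,n,\dots,1$ from left to right. They are nonzero by (2), since $0\le x_k\le d<m_k$. For $k\le n$, factor $k$ lies $x_k$ steps past the midpoint of the $i_k$-string through $u_{2\nu_k}$. Its weight determines $x_k$, so $T$ is injective. The recursion for $\nu_k$ gives $\operatorname{wt}T(\mathbf 0)=\nu_0$.

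**Lemma 2.** *For $x\in X$ and $i\in I$ we have $\varepsilon_i(T(x))=\sigma^{(i)}(x)$. If also $\tilde f_ix\in X$, then $\tilde f_iT(x)=T(\tilde f_ix)$.*

*Proof.* We compute the numbers (1). Clearly $s_{n+1}=0$. For $k\le n$, the recursion shows that the factors to the left of factor $k$ have total weight $\nu_k-\sum_{l>k}x_l\alpha_{i_l}$. So, by (2),
$$s_k=(m_k+x_k)\,\delta_{i,i_k}-\langle h_i,\nu_k\rangle+\sum_{l>k}\langle h_i,\alpha_{i_l}\rangle x_l .$$
If $i_k=i$, this equals $\sigma_k(x)$. If $i_k\ne i$, it is negative, because the sum is at most $2d$. Since $\sigma_k(x)=0$ for all $k>n$, we get $\max_ks_k=\sigma^{(i)}(x)\ge0$.

If $\tilde f_ix=x+\mathbf e_k\in X$, then $k\le n$, and $k$ is the least position with $i_k=i$ and $\sigma_k(x)=\sigma^{(i)}(x)$. It is therefore the least index maximizing $s_k$, so $\tilde f_i$ acts on factor $k$ of $T(x)$. $\square$

Now put $u=u_{\nu_0-\lambda}$ and let $b\in B(\lambda)$. For $b\otimes u$, the numbers (1) are $s_2=\varepsilon_i(b)$ and $s_1=\varepsilon_i(b)-\varphi_i(b)$. By (K1), it follows that
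$$\varepsilon_i(b\otimes u)=\varepsilon_i(b),\qquad \tilde f_i(b\otimes u)=\tilde f_ib\otimes u\quad\text{if }\tilde f_ib\ne0. \tag{3}$$

By (3) and Lemma 2, all $\varepsilon_i$ vanish on both $u_\lambda\otimes u$ and $T(\mathbf 0)$. Both elements have weight $\nu_0$. By (K2) there is an isomorphism $\theta$ between their connected components with $\theta(u_\lambda\otimes u)=T(\mathbf 0)$.

**Lemma 3.** *Let $w$ be a word of length at most $d$, and put $b=wu_\lambda$ and $x=w\mathbf 0$. Then $b\ne0$ if and only if $x\ne0$. In that case $\theta(b\otimes u)=T(x)$, and for all $i$*
$$\varepsilon_i(b)=\sigma^{(i)}(x),\qquad\varphi_i(b)=\sigma^{(i)}(x)-\sigma_0^{(i)}(x). \tag{4}$$

*Proof.* The equality $\theta(b\otimes u)=T(x)$ implies (4). Indeed, the first formula follows from (3) and Lemma 2, and the second then follows from $\operatorname{wt}b=\operatorname{wt}x$.

We induct on the length of $w$, the empty word being clear. Suppose the lemma holds for a word $w$ of length less than $d$, and consider $\tilde f_iw$. We may assume that $b\neq 0$ and $x\ne0$. By (4),
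$$\tilde f_ib\ne0\iff\sigma^{(i)}(x)>\sigma_0^{(i)}(x)\iff\tilde f_ix\ne0 .$$
When these conditions hold, (3) and Lemma 2 give
$$\theta(\tilde f_ib\otimes u)=\tilde f_i\,\theta(b\otimes u)=\tilde f_iT(x)=T(\tilde f_ix).\qquad\square$$

Since $\theta$ and $T$ are injective, Lemma 3 shows that
$$wu_\lambda=w'u_\lambda\iff w\mathbf 0=w'\mathbf 0$$
for words of length at most $d$. As $d$ is arbitrary, this equivalence holds for all words, and so do the nonvanishing statement of Lemma 3 and (4). Thus $\Psi(wu_\lambda)=w\mathbf 0$ defines an injection $B(\lambda)\to\mathbb Z^\infty_\iota[\lambda]$ that preserves weights and commutes with every $\tilde f_i$.

It remains to check $\varepsilon_i$, $\varphi_i$ and $\tilde e_i$. Let $x=\Psi(b)$. Since $\varphi_i(b)\ge0$, formula (4) gives $\sigma^{(i)}(x)\ge\sigma_0^{(i)}(x)$. Hence $\varepsilon_i(x)=\sigma^{(i)}(x)=\varepsilon_i(b)$, and so $\varphi_i(x)=\varphi_i(b)$. If $\tilde e_ib=0$, then $\varepsilon_i(x)=0$, so $\tilde e_ix=0$. Otherwise $x=\tilde f_i\Psi(\tilde e_ib)$, so $\tilde e_ix=\Psi(\tilde e_ib)$.

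Therefore $\Psi$ is a strict embedding, and the theorem is proved. $\blacksquare$
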